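\documentclass{aastex63}
\usepackage{amsmath,amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\shorttitle{An extended closure with guaranteed accuracy}

\begin{document}

\title{An Extended Closure Relation with Guaranteed Accuracy \\ for Neutrino Radiation Transport in Core-collapse Supernovae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-local closure relation for the neutrino Eddington tensor that needs no training and whose accuracy can be proved. Nine integrals along rays of optical depth $\tau$, together with the local energy density and flux, confine the stress tensor to an explicit convex set of width at most $e^{-\tau}/4$ in units of the occupation number. Projection onto this set gives any existing closure, including the LightGBM model of Takahashi et al., the correct trace and Fermi--Dirac realizability. It never increases the error, and it reduces the error whenever it changes the prediction. These results allow for moving matter, shocks, and inelastic reactions. For matter at rest with isotropic elastic scattering, we prove three more. First, no closure based on finitely many samples of the energy density and flux can exclude any point of the set, so that ours is optimal in the worst case to within a factor of two. Second, the maximum-entropy point of the set makes the moment equations symmetric hyperbolic and causal, with an $H$-theorem. Third, the evolved distribution differs from the Boltzmann solution by at most $50\Lambda e^{-\tau}$ in a weighted mean square, where $\Lambda$ is the opacity contrast, regardless of the optical thickness of the system, the albedo, and the duration. All results are analytic, and no simulation is reported.
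\end{abstract}

\section{Introduction}
In a core-collapse supernova (CCSN), the shock launched at core bounce stalls before it leaves the core. In the leading scenario it is revived by neutrinos from the proto-neutron star \citep{Janka2012}. These neutrinos decouple from matter in a semi-transparent layer, where they neither diffuse nor stream freely. The heating rate depends on how well this layer is treated.

Most multi-dimensional simulations evolve only the neutrino energy density and flux \citep{Thorne1981,Shibata2011}. The Eddington tensor must then be supplied by a closure relation, usually a local one such as M1 \citep{Levermore1984} or a maximum-entropy formula \citep{Minerbo1978,CB1994}. Boltzmann simulations show that local closures miss off-diagonal components, as well as Eddington factors below $1/3$ \citep{Harada2019,Iwakami2022}.

Machine learning has reduced these errors. After the neural network of \citet{Harada2022}, \citet[][hereafter THY]{THY} trained a LightGBM model on matter variables and on moments at neighboring grid points. It outperforms M1 at almost all energies, and the non-local inputs are essential to its success. THY also noted its limits. The output is jagged and violates the trace condition, the accuracy decays away from the training snapshot, and the model was tested neither on other progenitors nor inside a simulation. More recent neural closures for radiative transfer enforce hyperbolicity \citep{Huang2026,Kim2026}. \citet{KimLin2026} also enforce subluminal wave speeds, for the system in which the gradient inputs are frozen. The accuracy of all these models is established on test data.

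Another line of work takes the Eddington tensor from an auxiliary transport calculation, by a formal solution \citep{RJ2002,Davis2012} or by Monte Carlo \citep{Foucart2018,Izquierdo2024}. Hybrid methods resolve the angular distribution of the uncollided radiation and use a coarse model for the rest \citep{Kuiper2010,HM2013}, and \citet{GDH2023} give an error analysis for a linear hybrid. Closures with spatial convolutions or memory have also been derived \citep{BG2010,FS2008}. These are the closest precedents for our construction. Neither the formal solution nor the maximum-entropy principle is new here.

This paper aims to replace the empirical accuracy of the extended closure of THY by guarantees that hold on every background. We compute exactly the contribution of the neutrinos that last interacted \emph{near} the point of interest, and we apply a closure only to the remainder. This yields a correction that cannot make any closure worse, and it determines how much non-local features can reveal. To our knowledge, it also gives the first non-local two-moment closure with an entropy inequality and an error bound for the evolved solution that is uniform in the diffusion limit.

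Section~\ref{sec:overview} reviews local closures and the formal solution. Section~\ref{sec:method} defines the features and the models. Section~\ref{sec:results} gives the results, and section~\ref{sec:conclusion} discusses their scope. The longer derivations are in the appendices. We set $c=1$ and write $\av{\cdot}$ for the average over directions $\bs n$. For tensors, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm F}$ is the Frobenius norm.

\section{Overviews of local closure relations and the formal solution}
\label{sec:overview}
This section recalls the two standard ingredients of our models.

\subsection{Local closure relations}
Fix a spacetime point, a neutrino species, and an energy in the fluid-rest frame. The distribution function obeys $0\le f(\bs n)\le1$. Omitting a factor that depends only on energy, we write its moments in that frame as
\begin{equation}
E=\av{f},\qquad \bs F=\av{\bs nf},\qquad P=\av{\bs n\bs nf}.
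\end{equation}
The Eddington tensor is $k=P/E$. Laboratory-frame moments follow by a Lorentz transformation.

In the M1 closure, $k$ is axisymmetric about $\bs F$, and its component along $\bs F$ is
\begin{equation}
\frac{3+4\chi^2}{5+2\sqrt{4-3\chi^2}}\ge\frac13,\qquad \chi=|\bs F|/E.
\label{eq:M1}
\end{equation}
The maximum-entropy Fermi--Dirac (MEFD) closure \citep{CB1994} takes the second moment $P_{\rm MEFD}(E,\bs F)$ of the distribution that minimizes $\av{\eta(f)}$ at given $E$ and $\bs F$, where
\begin{equation}
\eta(y)=y\ln y+(1-y)\ln(1-y).
\end{equation}
We will use the bounds $-\ln2\le\eta\le0$ and $\eta''\ge4$.

\subsection{Formal solution}
Along a null geodesic with parameter $\sigma$, the Boltzmann equation reads
\begin{equation}
\frac{df}{d\sigma}=j(1-f)-\alpha f=\kappa(S-f),
\label{eq:boltz}
\end{equation}
where $j,\alpha\ge0$ are the total gain and loss rates, $\kappa=j+\alpha$, and $S=j/\kappa\in[0,1]$. Follow the ray of direction $\bs n$ backward to a \emph{far end} at optical depth $\tau(\bs n)$, and mark values there with the subscript $-$. Integration gives
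\begin{equation}
f=a+qf_-,\qquad a=\int_0^{\tau}Se^{-z}dz,\qquad q=e^{-\tau},
\label{eq:formal}
\end{equation}
where $z$ is the optical depth measured backward. Note that $0\le a\le1-q$.

\section{Method}
\label{sec:method}
Section~\ref{sec:problem} states the assumptions, section~\ref{sec:features} introduces the features, and section~\ref{sec:models} defines the closures.

\subsection{Problem Description}
\label{sec:problem}
In the \emph{general problem}, the metric and the fluid motion are arbitrary. The scattering and pair kernels are nonnegative and at most linear in the cosine of the scattering angle, as in the usual Legendre truncation \citep{Bruenn1985}. The angular integrals in $j$ and $\alpha$ then involve only zeroth and first moments. Hence $\kappa$ and $S$ are known functions of the matter variables and of the spectra $E$ and $\bs F$ of all species. We relax the assumption on the kernels in section~\ref{sec:components}.

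The \emph{standard problem} is the special case of flat spacetime, matter at rest, and isotropic elastic scattering:
\begin{equation}
Df=\kappa(S-f),\qquad D=\partial_t+\bs n\cdot\nabla,\qquad \kappa=\kappa_a+\kappa_s,\qquad \kappa S=\kappa_aB+\kappa_sE.
\label{eq:standard}
\end{equation}
The opacities $\kappa_a,\kappa_s\ge0$ and the equilibrium occupation $B\in[0,1]$ are given bounded Borel functions of $(t,\bs x)$. The moment equations are
\begin{equation}
\partial_tE+\nabla\cdot\bs F=\kappa_a(B-E),\qquad \partial_t\bs F+\nabla\cdot P=-\kappa\bs F.
\label{eq:moments}
\end{equation}

\subsection{Feature Engineering}
\label{sec:features}
We use either of two rules to place the far end. The \emph{depth rule} fixes $\tau>0$, so that $q$ is a constant. A vacuum boundary of a convex domain is represented by an exterior with $\kappa>0$ and $S=0$. The \emph{length rule} stops every ray at a fixed distance $L$, so that $q$ depends on direction.

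Our non-local features are the moments of $a$:
\begin{equation}
E_a=\av{a},\qquad \bs F_a=\av{\bs na},\qquad P_a=\av{\bs n\bs na}.
\end{equation}
Since $E_a={\rm tr}\,P_a$, these are nine numbers, which we call the \emph{ray features}. They are computed from the matter variables and the two lowest moments at retarded points on the rays. A single snapshot suffices in a stationary problem. No unknown angular distribution enters them.

The neutrinos that arrive from the far ends without interacting carry the \emph{residual moments}
\begin{equation}
U=(E_r,\bs F_r)=(E-E_a,\ \bs F-\bs F_a).
\end{equation}

\subsection{Models}
\label{sec:models}
Write $m=(1,\bs n)$ and define
\begin{equation}
\mathcal G=\{g(\bs n):0\le g\le1,\ \av{mqg}=U\},\qquad
\mathcal K=\{P_a+\av{\bs n\bs nqg}:g\in\mathcal G\}.
\label{eq:K}
\end{equation}
The set $\mathcal G$ is convex and weak-$*$ compact, so $\mathcal K$ is convex and compact. Both are nonempty exactly when $U$ lies in the compact convex set $\mathcal R=\{\av{mqg}:0\le g\le1\}$. The following lemma is a weighted form of the usual maximum-entropy construction.

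\begin{lemma}
\label{lem:maxent}
For $U\in\mathcal R$, the functional $\av{q\eta(g)}$ has a unique minimizer $\hat g$ in $\mathcal G$. If $U$ is interior to $\mathcal R$, then
\begin{equation}
\hat g=(1+e^{-\lambda\cdot m})^{-1},
\label{eq:ghat}
\end{equation}
where $\lambda\in\mathbb R^4$ is an analytic function of $U$.
\end{lemma}
\begin{pf}
The support function of $\mathcal R$ is $\av{q\max(\lambda\cdot m,0)}$. For interior $U$, the function $\Psi(\lambda)=\av{q\ln(1+e^{\lambda\cdot m})}-\lambda\cdot U$ is therefore bounded below by a positive multiple of $|\lambda|$. Its Hessian is positive definite. It thus has a unique critical point, which is analytic in $U$ by the implicit function theorem. The equation $\nabla\Psi=0$ says that (\ref{eq:ghat}) belongs to $\mathcal G$. Since $\eta'(\hat g)=\lambda\cdot m$, convexity gives
\[
\av{q\eta(g)}-\av{q\eta(\hat g)}\ge\lambda\cdot\av{mq(g-\hat g)}=0\qquad(g\in\mathcal G),
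\]
with equality only for $g=\hat g$. If $U$ is on the boundary, a supporting plane with normal $\lambda\ne0$ forces $g$ to be the indicator function of $\{\lambda\cdot m>0\}$. Then $\mathcal G$ has one element.
\end{pf}

Our first model is the \emph{ray--entropy closure},
\begin{equation}
\hat P=\av{\bs n\bs n\hat f},\qquad \hat f=a+q\hat g.
\label{eq:closure}
\end{equation}
For interior $U$, it is as smooth in space as its inputs. Under the depth rule it is simply
\begin{equation}
\hat P=P_a+e^{-\tau}P_{\rm MEFD}\big(e^{\tau}(E-E_a),\ e^{\tau}(\bs F-\bs F_a)\big),
\label{eq:explicit}
\end{equation}
which reduces to the local MEFD closure at $\tau=0$.

Our second model starts from the output $P_0$ of any other closure. The \emph{projected closure} $\Pi P_0$ is the point of $\mathcal K$ nearest to $P_0$ in the Frobenius norm. On an angular grid, finding it is a convex least-squares problem with bounds on $g$ and four linear constraints.

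\section{Results}
\label{sec:results}
We first evaluate the closures on the moments of a Boltzmann solution, which is the test used by THY. We then ask whether other features could do better. Finally, we let the closure drive the time evolution.

\subsection{Diagonal and Off-Diagonal Components}
\label{sec:components}
\begin{theorem}
\label{thm:accuracy}
Let $f$ solve the general problem, and let $P$ be its stress tensor at any point.

(i) $P\in\mathcal K$. Every element of $\mathcal K$ has trace $E$ and is the stress tensor of a distribution in $[0,1]$ with moments $E$ and $\bs F$.

(ii) Any $P',P''\in\mathcal K$ satisfy
\begin{equation}
\|P'-P''\|\le\Delta:=\min\left\{\frac14\sup_{\bs n}q,\ \ E_r-\frac{|\bs F_r|^2}{E_r}\right\},
\label{eq:Delta}
\end{equation}
where $\Delta=0$ if $E_r=0$. In particular, both models give every component of the Eddington tensor, in every orthonormal basis, to within $\Delta/E$.

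(iii) For every $P_0$,
\begin{equation}
\|\Pi P_0-P\|_{\rm F}^2\le\|P_0-P\|_{\rm F}^2-\|P_0-\Pi P_0\|_{\rm F}^2.
\label{eq:dominance}
\end{equation}
\end{theorem}
\begin{pf}
Equation~(\ref{eq:formal}) shows that $f_-\in\mathcal G$. For any $g\in\mathcal G$, the function $a+qg$ lies in $[0,1]$ and has moments $E$ and $\bs F$. This proves (i).

Let $g',g''\in\mathcal G$ generate $P',P''$. For a unit vector $\bs\ell$, put $\mu=\bs\ell\cdot\bs n$. Since $\av{q(g'-g'')}=0$,
\[
|\bs\ell\cdot(P'-P'')\bs\ell|=|\av{(\mu^2-\tfrac14)q(g'-g'')}|\le\sup q\int_0^1|\mu^2-\tfrac14|\,d\mu=\tfrac14\sup q.
\]
Next, for $g\in\mathcal G$ the tensor $\av{\bs n\bs nqg}-\bs F_r\bs F_r/E_r$ is positive semidefinite by the Cauchy--Schwarz inequality, which is the classical realizability condition \citep{Levermore1984}. Its trace is $V=E_r-|\bs F_r|^2/E_r$, so its $\bs\ell\bs\ell$-component lies in $[0,V]$. Two such components differ by at most $V$, which proves (ii).

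Finally, $\Pi P_0$ is the nearest point of a convex set that contains $P$. Hence $(P_0-\Pi P_0):(P-\Pi P_0)\le0$, and expanding $\|P_0-P\|_{\rm F}^2$ gives (iii).
\end{pf}

Take for $P_0$ the LightGBM prediction. Inequality~(\ref{eq:dominance}) says that the projected model is at least as accurate at every point, energy, and time, for every progenitor. It is strictly more accurate wherever $P_0\notin\mathcal K$, and in particular wherever the trace is violated, as THY observed. The same holds for any other closure. If only some components are predicted, the proof applies to the image of $\mathcal K$ in those components.

The bound $\Delta$ can be evaluated without knowing $f$. It is small if few of the neutrinos present have crossed the whole stencil. It is also small if those neutrinos form a narrow beam, even when a broad local emission is superposed on it. No derivative of the background appears, so a shock needs no special treatment.

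Uncertain rates can be accommodated. Suppose we know only that $0\le j_1\le j\le j_2$ and $0\le\alpha_1\le\alpha\le\alpha_2$, for example because of higher Legendre terms or interpolation errors. Let $a$ be the solution of (\ref{eq:boltz}) with rates $(j_1,\alpha_2)$ and far-end value $0$. Let $a+q$ be the solution with rates $(j_2,\alpha_1)$ and far-end value $1$. The comparison principle gives $0\le a\le f\le a+q\le1$, which is all that Theorem~\ref{thm:accuracy} uses.

The dip below $1/3$, which THY emphasized, can be examined in closed form. Consider a uniform pure absorber with constant $B>0$ in a half-space and $B=0$ outside. At optical depth $d$ below the surface, with $\mu$ the outward cosine, $f=B$ for $\mu>0$ and $f=B(1-e^{-d/|\mu|})$ for $\mu<0$. In terms of the exponential integrals $\mathcal E_n(d)$,
\[
E=B(1-\tfrac12\mathcal E_2),\qquad |\bs F|=\tfrac12B\mathcal E_3,\qquad P^{11}=B(\tfrac13-\tfrac12\mathcal E_4),
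\]
where axis 1 is along the flux. At $d=0.2$, we have $(\mathcal E_2,\mathcal E_3,\mathcal E_4)=(0.5742,0.3519,0.2494)$. The exact value is thus $k^{11}=0.293$, whereas (\ref{eq:M1}) gives $0.364$. Under the depth rule, $f_-\le B$, and $f_-=0$ for $\mu<-d/\tau$. Hence $\Delta\le E_r\le\frac12B(1+d/\tau)e^{-\tau}$. For $\tau=3$, both of our models err by less than $0.038$ and must reproduce the dip. For $\tau=5$, they err by less than $0.005$, which is below one fourteenth of the M1 error.

\subsection{Completeness of the features}
\label{sec:complete}
THY found their features by trial and suggested that networks with more non-local information would do better. For the standard problem, we can determine what any such model can achieve in the worst case.

We use the length rule and predict $P$ at the origin, in one of two settings:
\begin{itemize}
\item[(T)] time-dependent transport for $-L\le t\le0$ and $\bs x\in\mathbb R^3$, with inflow data given at $t=-L$;
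\item[(S)] stationary transport in $|\bs x|\le L$, with inflow data given on the surface.
\end{itemize}
The closure may know the matter completely. By a \emph{measurement} we mean a number $\int E\,d\pi_0+\int\bs F\cdot d\bs\pi$, where $\pi_0$ and $\bs\pi$ are finite signed measures on the region. Grid values, cell averages, and finite differences are measurements. So are the ray features, up to terms fixed by the matter. Every feature of THY is a function of the matter and of finitely many measurements.

\begin{theorem}
\label{thm:complete}
In setting (T) or (S), let $f$ have continuous inflow data with values in $[\delta,1-\delta]$ for some $\delta>0$. Fix any finite list of measurements. Let $\mathcal P$ be the set of stress tensors at the origin of all solutions that have continuous inflow data in $[0,1]$ and give exactly the same measurements as $f$. Then
\begin{equation}
\mathcal K\subset\overline{\mathcal P}.
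\end{equation}
Equality holds if the list includes $E$, $\bs F$, and the ray features at the origin.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Once these thirteen numbers are known, no further measurement narrows the range of the stress tensor.

The consequence for closures is a standard argument of optimal recovery \citep{MR1977}. A closure returns one tensor for all solutions with the same measurements. In any norm, its worst error on them is at least the radius of the smallest ball containing $\mathcal K$, and hence at least $\frac12{\rm diam}\,\mathcal K$. On the solutions that share the thirteen numbers, the center of that ball is exactly optimal, and our two models err by at most ${\rm diam}\,\mathcal K$. They are therefore optimal to within a factor of two on each background separately.

The constant $1/4$ in (\ref{eq:Delta}) is sharp. In a uniform medium with $B=1/2$, the two solutions
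\[
f=\tfrac12\pm\tfrac12e^{-\kappa(t+L)}\,{\rm sgn}(\mu^2-\tfrac14)
\]
have $E=1/2$ and $\bs F=0$ everywhere, while $\bs\ell\cdot P\bs\ell=1/6\pm q/8$ at $t=0$.

The proof of Theorem~\ref{thm:complete} uses perturbations concentrated near one point, whereas THY measured errors averaged over the grid. The next result shows that the factor $e^{-\tau}$ cannot be improved in such averages either, even with complete knowledge of $E$ and $\bs F$.

\begin{theorem}
\label{thm:average}
In setting (S), let $\kappa$ be smooth on the closed ball, and let every chord have optical depth less than $2\tau_*$. Let $f$ be a solution with $\delta\le f\le1-\delta$. For each unit vector $\bs\ell$, there are two solutions with values in $[0,1]$ that have the same $E$ and $\bs F$ as $f$ throughout the ball, and whose stress tensors at every point are
\begin{equation}
P\pm\frac{\delta}{5}e^{-\tau_*}\left(\bs\ell\bs\ell-\frac13I\right).
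\end{equation}
\end{theorem}

This is also proved in Appendix~\ref{app:lower}. For one of the two solutions, any closure that uses only the matter and the fields $E,\bs F$ in the ball has a mean absolute error of at least $2\delta e^{-\tau_*}/15$ in the $\bs\ell\bs\ell$-component of $P$. For uniform $\kappa$, we may take $\tau_*$ arbitrarily close to $\kappa L$. With $\delta=1/2$, the lower bound then approaches $q/15$, to be compared with the upper bound $q/4$ at the center.

\subsection{Time evolution}
\label{sec:evolution}
Accuracy on Boltzmann snapshots does not by itself imply accuracy in a simulation, where the closure receives its own output. We now insert (\ref{eq:closure}) into (\ref{eq:moments}). In this subsection $E$, $S$, and $a$ refer to the evolved moments, and $f$ denotes the Boltzmann solution. Define
\begin{equation}
h=\int_0^\tau\eta(S)e^{-z}dz+q\eta(\hat g).
\end{equation}
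Then $-\av h$ is the entropy of the neutrinos when they are sorted by the place of their last interaction. Put $\beta=\kappa$ for the depth rule and $\beta=\kappa_-$ for the length rule.

\begin{theorem}
\label{thm:entropy}
Consider the standard problem with the ray--entropy closure. Wherever the fields are continuously differentiable and $U$ is interior to $\mathcal R$, equations~(\ref{eq:moments}) form a symmetric hyperbolic system for $\lambda$ with a retarded source. All characteristic speeds are less than $1$ in magnitude, and
\begin{equation}
\partial_t\av h+\nabla\cdot\av{\bs nh}+2\kappa\av{(\hat f-E)^2}+2\av{\beta q(\hat g-S_-)^2}\le\kappa_a[\eta(B)-\eta(E)].
\label{eq:H}
\end{equation}
\end{theorem}
\begin{pf}
Let $Z$ be the optical coordinate along a ray, so that $DZ=\kappa$. The far end is at $Z-\tau$, and $D(Z-\tau)=\beta$. Differentiating $a=\int_{Z-\tau}^Ze^{Z'-Z}S\,dZ'$ and $q=e^{-\tau}$ gives $Da=\kappa(S-a)-\beta qS_-$ and $Dq=(\beta-\kappa)q$. Therefore
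\begin{equation}
D\hat f-\kappa(S-\hat f)=q\,[D\hat g-\beta(S_--\hat g)].
\label{eq:identity}
\end{equation}
Equations~(\ref{eq:moments}) state that the left side is orthogonal to $m$. They are thus equivalent to
\begin{equation}
\av{mqD\hat g}=\av{m\beta q(S_--\hat g)}.
\label{eq:residual}
\end{equation}
By (\ref{eq:ghat}), the left side is $A^0\partial_t\lambda+A^i\partial_i\lambda$, where
\[
A^0=\av{q\hat g(1-\hat g)mm^{\sf T}},\qquad A^i=\av{n^iq\hat g(1-\hat g)mm^{\sf T}}.
\]
As for local entropy closures \citep{Levermore1996}, these matrices are symmetric, and $A^0\pm\ell_iA^i$ is positive definite for every unit vector $\bs\ell$. The right side of (\ref{eq:residual}) contains no derivatives of the solution. This proves hyperbolicity and the speed bound.

Identity~(\ref{eq:identity}) holds for arbitrary functions in place of $S$ and $\hat g$. Apply it to $\eta(S)$ and $\eta(\hat g)$, and use (\ref{eq:residual}) contracted with $\lambda$, recalling that $\lambda\cdot m=\eta'(\hat g)$. Since $\eta''\ge4$, we obtain
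\begin{equation}
\av{Dh}-\kappa\av{\eta(S)-h}=-\av{\beta q[\eta(S_-)-\eta(\hat g)-\eta'(\hat g)(S_--\hat g)]}\le-2\av{\beta q(S_--\hat g)^2}.
\label{eq:Hstep}
\end{equation}
Jensen's inequality gives $h\ge\eta(\hat f)$ and $\kappa\eta(S)\le\kappa_a\eta(B)+\kappa_s\eta(E)$. Also, $\av{\eta(\hat f)}\ge\eta(E)+2\av{(\hat f-E)^2}$. Substitution yields (\ref{eq:H}).
\end{pf}

No feature is frozen in this argument. The right side of (\ref{eq:H}) is at most $\kappa_a\eta'(B)(B-E)$, which is the rate at which the matter gains entropy. The total entropy therefore cannot decrease.

We next compare the evolved solution with the Boltzmann solution. We use the depth rule in a periodic box $\Omega$ and assume $\inf\kappa>0$. Let $f_0(\bs x,\bs n)\in[0,1]$ be the initial distribution. For $t<0$, we take $\kappa$ to be a positive constant and set $S=f_0(\bs x-t\bs n,\bs n)$. Equation~(\ref{eq:formal}) then holds for the Boltzmann solution at all $t>0$, with $f=S$ at negative times.

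We call $\hat f=a+q\hat g$, with measurable $\hat g\in[0,1]$, an \emph{admissible evolution} if its moments solve (\ref{eq:moments}) weakly with the initial moments of $f_0$, and if (\ref{eq:H}) holds in the sense of distributions for $t>0$. This includes every entropy solution of the closed system, with or without discontinuities.

Admissible evolutions exist for all time. They are produced by the following scheme of transport--projection type \citep{Brenier1984,Perthame1990}, with any step $\Delta t$. Start from $\hat g=f_0$, solve $D\hat g=\kappa(S_--\hat g)$ during each step, and then replace $\hat g$ by the minimizer of Lemma~\ref{lem:maxent}.

To verify this, note that the far end lies at least $\tau/\sup\kappa$ in the past, so $S_-$ is always known. The bounds $0\le\hat g,\hat f,S\le1$ propagate forward in time. During a step, (\ref{eq:identity}) gives (\ref{eq:moments}), and the inequality in (\ref{eq:Hstep}) holds direction by direction. If $\hat g$ touches $0$ or $1$, we first approximate $\eta$ uniformly by $C^2$ functions with second derivative at least $4$. Finally, each replacement preserves $E$ and $\bs F$ and does not increase $\av h$.

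\begin{theorem}
\label{thm:evolution}
Let $\varpi=\sup(\kappa_s/\kappa)$. Every admissible evolution satisfies, almost everywhere,
\begin{equation}
|\hat f-f|\le\frac{e^{-\tau}}{1-\varpi+\varpi e^{-\tau}}.
\label{eq:pointwise}
\end{equation}
Moreover, for every $s>0$,
\begin{equation}
\frac{\int_0^\infty\!\int_\Omega e^{-2st}(s+\kappa_a)\av{(\hat f-f)^2}\,d\bs x\,dt}{\int_0^\infty\!\int_\Omega e^{-2st}(s+\kappa_a)\,d\bs x\,dt}\le50\,\Lambda\,e^{-\tau},
\qquad \Lambda=\frac{\sup\kappa+s}{\inf\kappa+s}.
\label{eq:uniform}
\end{equation}
\end{theorem}

For (\ref{eq:pointwise}), subtract the representations (\ref{eq:formal}) of $\hat f$ and $f$. If $X$ is the essential supremum of $|\hat f-f|$, their source functions differ by at most $\varpi X$. Hence $X\le(1-q)\varpi X+q$, as claimed. This uses only $0\le\hat g\le1$, so it also covers the projected closure as long as $U$ stays in $\mathcal R$.

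That estimate becomes useless as $\varpi\to1$, because it lets the error accumulate at every scattering. Inequality~(\ref{eq:uniform}), proved in Appendix~\ref{app:evolution}, shows that energy conservation and the $H$-theorem prevent this accumulation. Since $\Lambda\le\sup\kappa/\inf\kappa$, one value of $\tau$ serves for every box size, every duration $1/s$, every albedo, and every overall scale of the opacity. No smoothness of the opacity or of the initial data is required. By the Cauchy--Schwarz inequality, the same bound holds for the errors in $E$, $\bs F$, and $P$.

\section{Conclusion \& Discussion}
\label{sec:conclusion}
We have shown that the ray features confine the neutrino stress tensor to the convex set (\ref{eq:K}), whose width decreases exponentially with the optical depth of the stencil. Projection onto it gives the closure of THY the correct trace and a computable error bound that does not depend on training data, and it never increases the error. For the standard problem, no finite list of measurements can shrink the set. Its maximum-entropy point defines a hyperbolic, causal, and dissipative moment system, whose entropy solutions approach the Boltzmann solution uniformly in the diffusion limit.

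These results have limits. Only Theorem~\ref{thm:accuracy} covers moving matter and inelastic reactions. The two models also carry different guarantees: the pointwise improvement (\ref{eq:dominance}) belongs to the projected closure, whereas hyperbolicity and (\ref{eq:uniform}) belong to the ray--entropy closure. Global existence is shown for the time-discrete scheme, and we have not proved it for the limiting nonlinear system. We also do not know whether the factor $\Lambda$ or the power of $e^{-\tau}$ in (\ref{eq:uniform}) is optimal.

We have not measured the size of the gain on the snapshots of THY, or the running time. The theorems refer to exact Boltzmann solutions and exact angular integrals. The ray features cost more than an algebraic closure. They require stored past moments in a time-dependent problem, and under the depth rule the rays become long in transparent regions.

Our lower bounds concern the worst case, and they leave a definite role for learning. Radiation fields in supernovae may occupy only a small part of $\mathcal K$. A model trained to predict the position within $\mathcal K$ could exploit this while keeping the bound (\ref{eq:Delta}) on backgrounds unlike its training set.

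\appendix

\section{Derivation of the lower bounds}
\label{app:lower}

\subsection{Proof of Theorem \ref{thm:complete}}
Solutions are defined at every point by the integral form of (\ref{eq:standard}). Every ray has length at most $2L$, so the scattering operator has norm at most $1-e^{-2L\sup\kappa}<1$ on bounded functions. The solution is thus given by a uniformly convergent Neumann series. It is an affine function of the inflow data, continuous in the supremum norm, and it lies in $[0,1]$ if the data do.

Let $b(\bs y,\bs n)$ be the inflow data of $f$. In both settings, the ray entering at $\bs y$ reaches the origin exactly when $\bs y=-L\bs n$. Thus $f_-(\bs n)=b(-L\bs n,\bs n)$.

Take $g\in\mathcal G$. Mixing it with an arbitrarily small amount of $f_-\in\mathcal G$, we may assume $\delta'\le g\le1-\delta'$ for some $0<\delta'\le\delta$. Choose continuous functions $g_N(\bs n)$ with the same bounds that converge to $g$ almost everywhere, and set
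\[
b_N=(1-\theta_N)b+\theta_Ng_N,\qquad \theta_N=\max(0,\,1-N|\bs y+L\bs n|).
\]
These data are continuous and lie in $[\delta',1-\delta']$.

Consider the unscattered part of the resulting change in the solution. At any point other than the origin, at most two directions belong to rays through the origin. In every other direction, the change vanishes for large $N$. At the origin it equals $q(g_N-f_-)$, whose zeroth and first moments tend to zero because $g,f_-\in\mathcal G$. The zeroth and first moments of the unscattered change therefore tend to zero at every point, and they are uniformly bounded.

Dominated convergence, applied to each term of the Neumann series, shows that the scattered part of the change also tends to zero at every point. A further application shows that the change $\epsilon_N$ in the vector of measurements tends to zero. The stress tensor at the origin tends to $P_a+\av{\bs n\bs nqg}$.

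It remains to make the measurements agree exactly. The map from bounded continuous changes of the inflow data to changes of the measurements is linear, and its range is finite-dimensional. It therefore has a bounded right inverse $R$ on that range, which contains $\epsilon_N$. The data $b_N-R\epsilon_N$ reproduce the measurements of $f$. Since $R\epsilon_N\to0$ uniformly, they lie in $[0,1]$ for large $N$ and give the same limiting stress tensor. Hence $\mathcal K\subset\overline{\mathcal P}$.

If the measurements include $E$, $\bs F$, and the ray features, all the solutions in question have the same set $\mathcal K$. Theorem~\ref{thm:accuracy}(i) then gives $\overline{\mathcal P}\subset\mathcal K$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:average}}
We construct a function $G(\bs x,\bs n)$ such that, everywhere in the ball,
\begin{equation}
\bs n\cdot\nabla G+\kappa G=0,\qquad |G|\le e^{\tau_*},\qquad \av{mG}=0,\qquad \av{\bs n\bs nG}=\tfrac15(\bs\ell\bs\ell-\tfrac13I).
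\label{eq:G}
\end{equation}
Because $\av G=0$, adding it does not alter the scattering source. The required solutions are then $f\pm\delta e^{-\tau_*}G$. The tool is the holomorphic integrating factor of attenuated tomography \citep[see][]{Natterer2001,SU2011}, whose derivation we include.

Extend $\kappa$ smoothly and cut it off in a thin shell, so that the integral of $|\kappa|$ along every line is at most $2\tau_*$. The function
\[
u(\bs x,\bs n)=\frac12\int_0^\infty[\kappa(\bs x-\sigma\bs n)-\kappa(\bs x+\sigma\bs n)]\,d\sigma
\]
is smooth and odd in $\bs n$. It satisfies $\bs n\cdot\nabla u=\kappa$ and $|u|\le\tau_*$.

Fix a unit vector $\bs\nu$, and restrict $\bs n$ to the great circle perpendicular to it. Let $\phi$ be the angle on this circle, and let $\zeta$ be the corresponding complex coordinate on each plane perpendicular to $\bs\nu$. Then $\bs n\cdot\nabla=e^{i\phi}\partial+e^{-i\phi}\bar\partial$. Writing $u=\sum_{l\,{\rm odd}}u_le^{il\phi}$, we have $\partial u_{l-1}+\bar\partial u_{l+1}=0$ for $l\ne0$. Polar coordinates in the plane give
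\[
u_1(\zeta)=\frac1{2\pi}\int\frac{\kappa(\zeta-\zeta')}{\zeta'}\,d^2\zeta',\qquad\text{so that}\qquad\bar\partial u_1=\frac\kappa2.
\]
Hence $w=2\sum_{l\ge1}u_le^{il\phi}$ satisfies $\bs n\cdot\nabla w=\kappa$ and ${\rm Re}\,w=u$.

Put $\bs p=\bs\nu\times\bs n$ and $Y=[\bs\ell\cdot(\bs n-i\bs p)]^2$. On the circle, $Y$ is a constant multiple of $e^{2i\phi}$, and $|Y|\le1$. The function $Ye^{-w}$ satisfies the first two conditions in (\ref{eq:G}). It differs from $Y$ only by Fourier modes with $l\ge3$, so the two have the same moments on the circle up to second order.

Define $G(\bs x,\bs n)$ as the average of ${\rm Re}(Ye^{-w})$ over all $\bs\nu\perp\bs n$. The uniform measure on orthonormal pairs $(\bs\nu,\bs n)$ is symmetric, so in computing moments we may average over $\bs n\perp\bs\nu$ first. The moments of $G$ up to second order are therefore those obtained with $w=0$. In that case the average over $\bs\nu$ is $\mu^2-\frac12(1-\mu^2)=\frac12(3\mu^2-1)$. This function has the moments stated in (\ref{eq:G}). \hfill$\square$

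\section{Derivation of the uniform error bound}
\label{app:evolution}
We prove (\ref{eq:uniform}). Since $|\hat f-f|\le1$, we may assume $q\le1/50$. Put $\bar\kappa=\kappa+s$ and $\gamma=\kappa_a+s$. For $t<0$, choose the constant $\kappa$ between $\inf\kappa$ and $\sup\kappa$. Integrals are over $\mathbb R\times\Omega$, and $\|g\|_W^2=\int W\av{g^2}$ for a weight $W$. Let $\vartheta=e^{-st}$ for $t>0$ and $\vartheta=0$ for $t<0$. The denominator in (\ref{eq:uniform}) is $M=\|\vartheta\|_\gamma^2$.

We need the following estimate, which is in the spirit of the velocity-averaging lemmas of \citet{GLPS1988}.

\begin{lemma}
\label{lem:average}
Let $b(t,\bs x)$, $d(t,\bs x,\bs n)$, and $Dd$ be square integrable, and put $\mathcal N(g)=\|Dg\|_{1/\bar\kappa}^2+\|g-b\|_{\bar\kappa}^2$. There is an isotropic function $\varphi\in H^1(\mathbb R\times\Omega)$ with $\mathcal N(\varphi)\le\frac94\Lambda\,\mathcal N(d)$.
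\end{lemma}
\begin{pf}
Replacing $\bar\kappa$ by the geometric mean of its supremum and infimum changes $\mathcal N$ by at most a factor of $\Lambda^{1/2}$ in either direction. It thus suffices to treat constant $\bar\kappa$, with $\Lambda=1$. For the Fourier mode $e^{i(\omega t+\bs\xi\cdot\bs x)}$, put $y=\omega+\bs\xi\cdot\bs n$ and $\rho^2=\av{y^2}=\omega^2+\xi^2/3$. Then
\[
\av{y^4}=\omega^4+2\omega^2\xi^2+\tfrac15\xi^4=\tfrac94\rho^4-\tfrac1{20}(5\omega^2-\xi^2)^2\le\tfrac94\rho^4.
\]
Minimizing over $d$ in each direction and then applying the Cauchy--Schwarz inequality, we find
\[
\av{y^2|d|^2+\bar\kappa^2|d-b|^2}\ge\bar\kappa^2|b|^2\left\langle\frac{y^2}{y^2+\bar\kappa^2}\right\rangle
\ge\frac{\bar\kappa^2\rho^4|b|^2}{\av{y^4}+\bar\kappa^2\rho^2}\ge\frac49\,\frac{\bar\kappa^2\rho^2|b|^2}{\rho^2+\bar\kappa^2}.
\]
If $d$ is replaced by $\varphi=\bar\kappa^2b/(\rho^2+\bar\kappa^2)$, the left side equals $\bar\kappa^2\rho^2|b|^2/(\rho^2+\bar\kappa^2)$. Plancherel's theorem completes the proof.
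\end{pf}

\textit{Step 1: entropy production.} Put $A=\|\vartheta(\hat f-E)\|_\kappa$ and $C=\|\vartheta(\hat g-S_-)\|_\kappa$. Multiply (\ref{eq:H}) by $e^{-2st}$ and integrate over $t>0$, using a cutoff that rises from zero near $t=0$. The term from the cutoff has a favorable sign because $h\le0$. Since $h\ge-\ln2$ and $\eta(B)-\eta(E)\le\ln2$,
\begin{equation}
A^2+qC^2\le\frac{\ln2}{2}\int\vartheta^2(2s+\kappa_a)\le M.
\label{eq:production}
\end{equation}

\textit{Step 2: distance to the full formal solution.} Let $\tilde f\in[0,1]$ solve $D\tilde f=\kappa(S-\tilde f)$ with initial value $f_0$, where $S$ is the source function of the admissible evolution. Set $\tilde f=\hat f=S$ for $t<0$. For $t>0$, we have $\tilde f=a+q\tilde f_-$, and hence
\begin{equation}
\hat f-\tilde f=q(\hat g-\tilde f_-)=q\,[(\hat g-S_-)-(\hat f-S)_-+(\hat f-\tilde f)_-].
\label{eq:remainder}
\end{equation}
Along each ray, passage to the far end is a translation in the optical coordinate. It preserves the measure $\kappa\,dt$ and moves backward in time. Thus $\|\vartheta g_-\|_\kappa\le\|\vartheta g\|_\kappa$ whenever $g$ vanishes for $t<0$.

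Next, $\kappa(E-S)^2=\kappa_a^2(E-B)^2/\kappa\le\kappa_a$, so $\|\vartheta(\hat f-S)\|_\kappa^2\le A^2+M$. For $r=\vartheta(\hat f-\tilde f)$, equations (\ref{eq:remainder}) and (\ref{eq:production}) now give
\[
(1-q)^2\|r\|_\kappa^2\le\big(qC+q\sqrt{A^2+M}\big)^2\le(q+q^2)(qC^2+A^2+M)\le2q(1+q)M.
\]
We also have $\|r\|_s^2\le q^2M$, because $|\hat f-\tilde f|\le q$. With $q\le1/50$, it follows that
\begin{equation}
\epsilon^2:=\|r\|_{\bar\kappa}^2\le2.2\,qM.
\label{eq:epsilon}
\end{equation}

\textit{Step 3: energy conservation.} Both $g=\hat f$ and $g=\tilde f$ satisfy $\av{Dg}=\kappa(S-\av g)$, with the same initial energy density. Subtracting, we obtain
\begin{equation}
\int\av{r(\bar\kappa\varphi-D\varphi)}=0
\label{eq:orthogonal}
\end{equation}
for every isotropic $\varphi\in H^1(\mathbb R\times\Omega)$.

\textit{Step 4: distance to the Boltzmann solution.} The function $d=\vartheta(\tilde f-f)$ has zero initial value and satisfies
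\begin{equation}
Dd+\bar\kappa d=\kappa_s\av{d+r}
\label{eq:d}
\end{equation}
on $\mathbb R\times\Omega$. Put $b=\kappa_s\av d/\bar\kappa$ and $Q^2=\int(\bar\kappa\av{d^2}-\kappa_s\av d^2)$. Since $\av d^2\le\av{d^2}$ and $\kappa_s\le\bar\kappa$, we have $\|d\|_\gamma\le Q$ and $\|d-b\|_{\bar\kappa}\le Q$. Equation~(\ref{eq:d}) reads $Dd=-\bar\kappa(d-b)+\kappa_s\av r$, so $\|Dd\|_{1/\bar\kappa}\le Q+\epsilon$. Therefore $\mathcal N(d)^{1/2}\le\sqrt2\,Q+\epsilon$.

Multiply (\ref{eq:d}) by $d$ and integrate. The transport term drops out. Using (\ref{eq:orthogonal}) with the function $\varphi$ of Lemma~\ref{lem:average}, we get
\[
Q^2=\int\bar\kappa b\av r=\int\av{r[\bar\kappa(b-\varphi)+D\varphi]}\le\epsilon\sqrt{2\mathcal N(\varphi)}\le3\sqrt\Lambda\,\epsilon Q+\frac3{\sqrt2}\sqrt\Lambda\,\epsilon^2.
\]
Since $\Lambda\ge1$, this quadratic inequality implies $Q\le3.6\sqrt\Lambda\,\epsilon$. Finally, $\gamma\le\bar\kappa$ and (\ref{eq:epsilon}) give
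\[
\|\vartheta(\hat f-f)\|_\gamma^2=\|d+r\|_\gamma^2\le(Q+\epsilon)^2\le4.6^2\times2.2\,\Lambda qM\le50\,\Lambda qM,
\]
which is (\ref{eq:uniform}). \hfill$\square$

\begin{thebibliography}{}
\bibitem[Besse \& Goudon(2010)]{BG2010} Besse, C., \& Goudon, T. 2010, Commun. Comput. Phys., 8, 1139
\bibitem[Brenier(1984)]{Brenier1984} Brenier, Y. 1984, SIAM J. Numer. Anal., 21, 1013
\bibitem[Bruenn(1985)]{Bruenn1985} Bruenn, S. W. 1985, ApJS, 58, 771
\bibitem[Cernohorsky \& Bludman(1994)]{CB1994} Cernohorsky, J., \& Bludman, S. A. 1994, ApJ, 433, 250
\bibitem[Davis et al.(2012)]{Davis2012} Davis, S. W., Stone, J. M., \& Jiang, Y.-F. 2012, ApJS, 199, 9
\bibitem[Foucart(2018)]{Foucart2018} Foucart, F. 2018, MNRAS, 475, 4186
\bibitem[Frank \& Seibold(2008)]{FS2008} Frank, M., \& Seibold, B. 2008, arXiv:0806.4707
\bibitem[Galindo-Olarte et al.(2023)]{GDH2023} Galindo-Olarte, A., DeCaria, V. P., \& Hauck, C. D. 2023, arXiv:2306.04714
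\bibitem[Golse et al.(1988)]{GLPS1988} Golse, F., Lions, P.-L., Perthame, B., \& Sentis, R. 1988, J. Funct. Anal., 76, 110
\bibitem[Harada et al.(2019)]{Harada2019} Harada, A., Nagakura, H., Iwakami, W., et al. 2019, ApJ, 872, 181
\bibitem[Harada et al.(2022)]{Harada2022} Harada, A., Nishikawa, S., \& Yamada, S. 2022, ApJ, 925, 117
\bibitem[Hauck \& McClarren(2013)]{HM2013} Hauck, C. D., \& McClarren, R. G. 2013, Multiscale Model. Simul., 11, 1197
\bibitem[Huang(2026)]{Huang2026} Huang, J. 2026, arXiv:2604.20143
\bibitem[Iwakami et al.(2022)]{Iwakami2022} Iwakami, W., et al. 2022, ApJ, 933, 91
\bibitem[Izquierdo et al.(2024)]{Izquierdo2024} Izquierdo, M. R., Abalos, J. F., \& Palenzuela, C. 2024, Phys. Rev. D, 109, 043044
\bibitem[Janka(2012)]{Janka2012} Janka, H.-T. 2012, Annu. Rev. Nucl. Part. Sci., 62, 407
\bibitem[Kim \& Lin(2026)]{KimLin2026} Kim, B., \& Lin, G. 2026, arXiv:2612.02853
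\bibitem[Kim et al.(2026)]{Kim2026} Kim, B., Zhang, J., Krotz, J., Balsara, D., McClarren, R., \& Lin, G. 2026, arXiv:2607.10364
\bibitem[Kuiper et al.(2010)]{Kuiper2010} Kuiper, R., Klahr, H., Dullemond, C., Kley, W., \& Henning, T. 2010, A\&A, 511, A81
\bibitem[Levermore(1984)]{Levermore1984} Levermore, C. D. 1984, JQSRT, 31, 149
\bibitem[Levermore(1996)]{Levermore1996} Levermore, C. D. 1996, J. Stat. Phys., 83, 1021
\bibitem[Micchelli \& Rivlin(1977)]{MR1977} Micchelli, C. A., \& Rivlin, T. J. 1977, in Optimal Estimation in Approximation Theory (New York: Plenum), 1
\bibitem[Minerbo(1978)]{Minerbo1978} Minerbo, G. N. 1978, JQSRT, 20, 541
\bibitem[Natterer(2001)]{Natterer2001} Natterer, F. 2001, Inverse Problems, 17, 113
\bibitem[Perthame(1990)]{Perthame1990} Perthame, B. 1990, SIAM J. Numer. Anal., 27, 1405
\bibitem[Rampp \& Janka(2002)]{RJ2002} Rampp, M., \& Janka, H.-T. 2002, A\&A, 396, 361
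\bibitem[Salo \& Uhlmann(2011)]{SU2011} Salo, M., \& Uhlmann, G. 2011, J. Differential Geom., 88, 161
\bibitem[Shibata et al.(2011)]{Shibata2011} Shibata, M., Kiuchi, K., Sekiguchi, Y., \& Suwa, Y. 2011, Prog. Theor. Phys., 125, 1255
\bibitem[Takahashi et al.(2024)]{THY} Takahashi, S., Harada, A., \& Yamada, S. 2024, arXiv:2409.02719
\bibitem[Thorne(1981)]{Thorne1981} Thorne, K. S. 1981, MNRAS, 194, 439
\end{thebibliography}

\end{document}
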